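\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Leb}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\Av}{\mathscr A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\delta}
\newcommand{\vv}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\rd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{\bf Convergence rate of EM algorithm for degenerate SDEs
with drifts of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

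\begin{abstract}
We prove that the Euler--Maruyama scheme, without mollification or taming,
converges for SDEs whose drift has bounded variation and whose diffusion
coefficient has a square integrable gradient, under conditions on their
divergences and for every initial law with a density. No ellipticity is assumed,
and the noise may vanish. In particular, Euler's polygonal method converges to
the regular Lagrangian flow of every vector field in the
DiPerna--Lions--Ambrosio class. For locally bounded drifts, the scheme converges
in probability with every order below $1/2$, and with every order below $1$ in
the absence of noise. The endpoint orders are attained under Sobolev conditions.
The main step is a Krylov type estimate for the scheme, which we derive from
Alberti's rank one theorem instead of heat kernel bounds.
\end{abstract}

\section{Introduction and Main Results}

Most convergence results for the Euler--Maruyama (EM for short) scheme with an
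irregular drift use the smoothing effect of the noise. For uniformly elliptic
SDEs with bounded measurable drift, convergence in probability goes back to
\cite{GK}. Bao, Huang and Zhang \cite{BHZ} derived Krylov and Khasminskii
estimates for the scheme from Gaussian bounds on its density, and obtained a rate
under a Besov type condition on the drift. The order $1/2$, up to an arbitrarily
small loss, was then reached in \cite{DGL} for bounded measurable drifts, and in
\cite{LL} for tamed schemes with drifts in the Krylov--R\"ockner class.
Degenerate noise is allowed in \cite{LS,MRY}, but there the drift is piecewise
Lipschitz and the noise has to act across its surface of discontinuity.

There is a second theory of equations under integrability conditions, which needs
no noise. DiPerna and Lions \cite{DL} and Ambrosio \cite{Am} showed that a vector
field which is Sobolev, or of bounded variation, and whose divergence is
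controlled has a unique \emph{regular Lagrangian flow}. This is a family of
integral curves, one for almost every initial point, which does not concentrate
Lebesgue measure. Extensions to degenerate SDEs can be found in
\cite{FLT,Fi,LBL,LiLuo,Zh}. For Sobolev fields, logarithmic error bounds in the
mean are known for upwind schemes \cite{SS}, and for Euler type methods in which
the field is first averaged or mollified in space \cite{CCCDS,Co}. To the best of
our knowledge, it has remained open whether the EM scheme itself converges in this
class, even without noise. There are two obstacles. First, for divergence free
fields in $W^{1,p}$ with $p<d$, the ODE may have several solutions from almost
every point \cite{BCD,Ku}, so the argument of \cite{GK} does not apply and the
scheme has to select the right solution. (For $p>d$ this problem does not arise
\cite{CC}.) Second, the scheme may map a set of positive measure to a null set,
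so the usual Krylov estimate is false; see Example \ref{ex2}. In this paper we
show that the scheme nevertheless converges, and that it does so with the
classical orders.

Fix $T>0$ and consider the SDE
\begin{equation}\label{sde}
\rd X_t=b(t,X_t)\,\rd t+\si(X_t)\,\rd W_t,\qquad t\in[0,T].
\end{equation}
Here $b:[0,T]\times\R^d\to\R^d$ and $\si:\R^d\to\R^d\otimes\R^m$ are Borel, and
$W$ is an $m$-dimensional Brownian motion on a filtered probability space
$(\Omega,\mathscr F,(\mathscr F_t),\PP)$ satisfying the usual conditions.
Throughout, \emph{$X_0$ is $\mathscr F_0$-measurable and has a Lebesgue density
$\rho_0$}. We write $b_t=b(t,\cdot)$, $w(x)=(1+|x|^2)^{1/2}$, $\|\cdot\|$ for the
operator norm, and $\si_1,\dots,\si_m$ for the columns of $\si$. We assume:
\begin{enumerate}
\item[{\bf(A1)}] $|b(t,x)|\le w(x)\{g_1(t,x)+g_2(t)\}$ and
$\|\si(x)\|\le Lw(x)$ for a constant $L$ and nonnegative functions
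$g_1\in L^1([0,T]\times\R^d)$, $g_2\in L^1([0,T])$;
\item[{\bf(A2)}] $b\in L^1([0,T];BV_{\loc}(\R^d))$ and
$\si\in W^{1,2}_{\loc}(\R^d)$;
\item[{\bf(A3)}] $\Div\si_l\in L^\infty(\R^d)$ for each $l$, and there is a
nonnegative $\Lambda\in L^1([0,T])$ such that, for a.e.\ $t$,
$\Div b_t\in L^1_{\loc}(\R^d)$ and
\[
\Div b_t\ge\Sigma-\Lambda(t),\qquad\text{where }
\Sigma:=\frac12\sum_{l=1}^m\tr(\nabla\si_l\nabla\si_l).
\]
\end{enumerate}
For $\si=0$ these are the standard hypotheses of the DiPerna--Lions--Ambrosio
theory. If they hold for $(b,0)$, then they hold for $(b,\si)$ with any Lipschitz
$\si$. The drift may be unbounded and discontinuous. We fix any Borel version of
$b$ with $\int_0^T|b(t,x)|\rd t<\infty$ for every $x$.

For $\dd=T/n$, $n\in\mathbb N$, and $t_\dd:=\lfloor t/\dd\rfloor\dd$, the EM
scheme is
\begin{equation}\label{em}
\rd X^{(\dd)}_t=b(t,X^{(\dd)}_{t_\dd})\,\rd t
+\si(X^{(\dd)}_{t_\dd})\,\rd W_t,\qquad X^{(\dd)}_0=X_0 .
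\end{equation}
If $b$ does not depend on time, this is the usual scheme, with one evaluation of
$b$ and $\si$ per step.

We call a solution $X$ of \eqref{sde} \emph{regular} if for every $\eta>0$ there
are an event $\Omega_\eta$ with $\PP(\Omega_\eta)\ge1-\eta$ and a constant $D$
such that
\begin{equation}\label{reg}
\E\big(\one_{\Omega_\eta}f(X_t)\big)\le D\int_{\R^d}f(x)\,\rd x
\qquad\text{for all }t\in[0,T]\text{ and Borel }f\ge0 .
\end{equation}
For $\si=0$, the regular Lagrangian flow evaluated at $X_0$ is a regular
solution, as one sees by taking $\Omega_\eta=\{\rho_0(X_0)\le D_0\}$ with $D_0$
large. Our first main result is the following.

\begin{thm}\label{th1}
Assume {\bf(A1)}--{\bf(A3)}. Then \eqref{sde} has a regular solution $X$, unique
up to indistinguishability. It is adapted to the completed filtration of
$(X_0,W)$, and
\[
\sup_{0\le t\le T}|X_t-X^{(\dd)}_t|\longrightarrow0
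\quad\text{in probability as }\dd\to0 .
\]
\end{thm}

Thus, for $\si=0$, Euler's polygons converge locally in measure to the regular
Lagrangian flow. If $b$ has linear growth and $X_0$ has all moments, uniform
integrability gives convergence in every $L^\beta(\PP)$, $\beta<\infty$.
Existence and uniqueness are due to \cite{Am} for $\si=0$, and flows with a $BV$
drift and a smooth $\si$ were constructed in \cite{LiLuo}. Our proof does not use
these results.

The next two theorems give the rate. In their statements, local integrability
refers to the sets $[0,T]\times B_R$, where $B_R=\{|x|\le R\}$.

\begin{thm}\label{th2}
Assume {\bf(A1)}--{\bf(A3)} and $b\in L^q_{\loc}$ for some $q\in(1,\infty]$. Then
\begin{equation}\label{rate}
\dd^{-\kappa}\sup_{0\le t\le T}|X_t-X^{(\dd)}_t|\longrightarrow0
\quad\text{in probability}
\end{equation}
for every $\kappa<\frac12\wedge(1-\frac1q)$. If $\si=0$, then \eqref{rate} holds
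for every $\kappa<1-\frac1q$.
\end{thm}

\begin{thm}\label{th3}
Assume {\bf(A1)}--{\bf(A3)}, and that the spatial gradients satisfy
$\nabla b\in L^p_{\loc}$ and $\nabla\si\in L^{2p}_{\loc}$ for some
$p\in(1,\infty)$. Then
\[
\lim_{\lambda\to\infty}\limsup_{\dd\to0}
\PP\Big(\sup_{0\le t\le T}|X_t-X^{(\dd)}_t|>\lambda\dd^\kappa\Big)=0
\]
in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $\kappa=\frac12$ and $b\in L^2_{\loc}$;
\item[{\rm(ii)}] $\kappa=1$, $\si=0$ and $b\in L^{p/(p-1)}_{\loc}$.
\end{enumerate}
\end{thm}

The orders $1/2$ and $1$ cannot be improved even for smooth coefficients; see
\cite{JP} for the former. In contrast to \cite{BHZ,DGL,LL}, our rates are in
probability and the initial law must have a density. We do not claim an algebraic
rate in the mean, and we do not know whether the endpoint orders hold for all
bounded $BV$ drifts. Examples \ref{ex3} and \ref{ex4} show that Theorem \ref{th1}
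fails if {\bf(A3)} is dropped, and also if $BV$ is replaced by the fractional
spaces $W^{s,1}$, $s<1$.

The new ingredient is Lemma \ref{kry}, a Krylov estimate for the scheme outside
an event of small probability. For a $BV$ field, the maximal inequality shows
that $x\mapsto x+\dd b(x)$ is injective off a set of measure $O(\dd)$. Since there
are $T/\dd$ steps, we need to improve this to $o(\dd)$. The constant in the
$O(\dd)$ bound is invariant under linear changes of coordinates. By Alberti's
theorem \cite{Al} and {\bf(A3)}, the singular part of $Db$ has a nilpotent
density, so it becomes arbitrarily small in suitable local coordinates. This
gives the improvement.

The use of anisotropy for $BV$ fields is due to Bouchut \cite{Bo} and Ambrosio
\cite{Am}. Our stability estimate, Lemma \ref{stab}, combines it with the
logarithmic functional of Crippa and De Lellis \cite{CD} and the $o(|\log r|)$
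argument of Jabin \cite{Ja}. For deterministic flows, an estimate of this kind
was proved by Nguyen \cite{Ng}.

The paper is organized as follows. Section \ref{s2} contains the Krylov and
stability estimates and the proof of Theorem \ref{th1}. Theorems \ref{th2} and
\ref{th3} are proved in Section \ref{s3}. Section \ref{s4} gives applications and
counterexamples. Two lemmas on $BV$ functions are proved in the Appendix.

\section{Proof of Theorem \ref{th1}}\label{s2}

We begin with notation and several lemmas. Lebesgue measure is denoted by $\Leb$
or $|\cdot|$, and $C_d$ is a constant depending only on $d$, which may change
from line to line. For a matrix valued measure $\nu$, $\|\nu\|$ is its variation
measure. For an invertible matrix $A$ and a finite measure $\mu\ge0$ on $\R^d$,
set
\[
\Av^A_s\mu(x)=\frac{\mu(x+A^{-1}B_s)}{|A^{-1}B_s|},\qquad
\M^A\mu=\sup_{s>0}\Av^A_s\mu .
\]
Fubini's theorem, the Hardy--Littlewood inequality and a linear change of
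variables give
\begin{equation}\label{max}
\int_{\R^d}\Av^A_s\mu\,\rd x=\mu(\R^d),\qquad
|\{\M^A\mu>\lambda\}|\le\frac{C_d}{\lambda}\,\mu(\R^d).
\end{equation}
It is essential that $C_d$ does not depend on $A$. We write $\M$ for the usual
maximal operator, which is bounded on $L^p$ for $p>1$. The next two lemmas are
proved in the Appendix.

\begin{lem}\label{point}
There is a constant $C_0=C_0(d)\ge1$ with the following property. Let
$f\in BV_{\loc}(\R^d;\R^d)$, let $A$ be invertible, let $x,y$ be Lebesgue points
of $f$, and put $\ell=|A(x-y)|$. If $\|A\,Df\,A^{-1}\|\le N\Leb+\mu$ on
$(x+A^{-1}B_\ell)\cup(y+A^{-1}B_\ell)$, then
\[
|A(f(x)-f(y))|\le C_0\int_0^\ell
\big\{N+\Av^A_s\mu(x)+\Av^A_s\mu(y)\big\}\,\rd s .
\]
\end{lem}

\begin{lem}\label{cells}
Assume {\bf(A2)} and {\bf(A3)}, and let $R\ge1$, $\vv>0$. There are $h\in(0,1)$,
$K,N\ge1$, and finitely many points $c_i\in\R^{1+d}$, invertible matrices $A_i$
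and measurable families $(\mu_{i,t})_{t\in[0,T]}$ of nonnegative measures on
$\R^d$ with the following properties. Let $J_i^j\times O_i^j\subset\R\times\R^d$
be the open cube with centre $c_i$ and side $2jh$. Then
\begin{enumerate}
\item[{\rm(a)}] the cubes $J_i^1\times O_i^1$ cover $[0,T]\times B_R$;
\item[{\rm(b)}] $\|A_i\|\le1$, $\|A_i^{-1}\|\le K$ and
$\sum_i\int_0^T\mu_{i,t}(\R^d)\,\rd t\le\vv$;
\item[{\rm(c)}] $\|A_i\,Db_t\,A_i^{-1}\|\le N\Leb+\mu_{i,t}$ on $O_i^4$ for a.e.\
$t\in J_i^4\cap[0,T]$.
\end{enumerate}
\end{lem}

If $x\in O_i^2$ and $|x-y|\le h/K$, then the two ellipsoids in Lemma \ref{point},
with $A=A_i$, lie in $O_i^4$. This is how the two lemmas will be combined.

For $0\le k<n$ put $I_k=[k\dd,(k+1)\dd)$, $\Delta_k=W_{(k+1)\dd}-W_{k\dd}$ and
\[
v_k(x)=\int_{I_k}b(t,x)\,\rd t,\qquad
\bar v_k(x)=\int_{I_k}|b(t,x)|\,\rd t,\qquad
F_{k,z}(x)=x+v_k(x)+\si(x)z .
\]
Then $Y_k:=X^{(\dd)}_{k\dd}$ satisfies $Y_{k+1}=F_{k,\Delta_k}(Y_k)$. If
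$b\in L^q_{\loc}$ with $1\le q<\infty$, then for all $c,R>0$,
\begin{equation}\label{steps}
\lim_{\dd\to0}\sum_{k<n}\big|\{x\in B_R:\bar v_k(x)>c\,\dd^{1-1/q}\}\big|=0 .
\end{equation}
Indeed, $\bar v_k\le N\dd+\int_{I_k}(|b|-N)^+\rd t$ for any $N$. By the
inequalities of Chebyshev and H\"older, the sum is therefore at most
$(2/c)^q\int_0^T\int_{B_R}((|b|-N)^+)^q$ for small $\dd$, and we let
$N\to\infty$. The case $q=1$ is always available.

The following lemma replaces the Gaussian estimates of the elliptic theory.

\begin{lem}\label{kry}
Assume {\bf(A1)}--{\bf(A3)}. For every $\eta\in(0,1)$ there are constants
$D,R,\dd_0>0$ and events $\Omega^{(\dd)}$, $\dd<\dd_0$, such that
$\PP(\Omega^{(\dd)})\ge1-\eta$, $\max_{k\le n}|Y_k|\le R$ on $\Omega^{(\dd)}$, and
\begin{equation}\label{krylov}
\E\big(\one_{\Omega^{(\dd)}}f(Y_k)\big)\le D\int_{\R^d}f\,\rd x
\qquad\text{for all }k\le n\text{ and Borel }f\ge0 .
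\end{equation}
\end{lem}

\begin{proof}
Fix a Borel version of $\nabla\si$ for which all $\tr\nabla\si_l$ are bounded,
and put
\[
\|\nabla\si\|=\Big(\sum_l\|\nabla\si_l\|^2\Big)^{1/2},\qquad
S(x,z)=\sum_lz_l\nabla\si_l(x).
\]

\emph{Step 1. Choice of constants.} Choose $D_0$ with
$\PP(\rho_0(X_0)>D_0)\le\eta/8$. By Doob's inequality there is $H$, independent
of $\dd$, such that with probability at least $1-\eta/8$,
\begin{equation}\label{H}
\begin{split}
\log w(X_0)&+L^2\sum_{j<n}|\Delta_j|^2
+\max_{k\le n}\Big|\sum_{j<k}\frac{Y_j\cdot\si(Y_j)\Delta_j}{w(Y_j)^2}\Big|\\
&+\max_{k\le n}\Big|\sum_{j<k}\tr S(Y_j,\Delta_j)\Big|\le H .
\end{split}
\end{equation}
Define
\[
D=D_0\exp\big(H+\|\Lambda\|_{L^1}+T+2\big),\qquad
R=\exp\big(H+2\|g_2\|_{L^1}+8D\|g_1\|_{L^1}/\eta\big).
\]
Let $\vv>0$; it will be fixed in Step 4 in terms of $d,D,\eta$ only. Apply Lemma
\ref{cells} with $R$ and $\vv$, and increase $N$ so that
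\begin{equation}\label{beta}
\beta:=\|\nabla\si\|\,\one_{\{\|\nabla\si\|>N\}\cap B_{3R}}
\quad\text{satisfies}\quad (m+1)TK^2\|\beta\|_{L^2}^2\le\vv .
\end{equation}
From now on $\dd$ is small in terms of all these quantities.

\emph{Step 2. One step is injective on a large set.} Put
$\Lambda_k=\int_{I_k}\Lambda\,\rd t$ and $\mu_{i,k}=\int_{I_k}\mu_{i,t}\,\rd t$.
Let $u_{i,k}$ and $\nabla v_k$ be the densities of the absolutely continuous
parts of $\mu_{i,k}$ and $Dv_k$. Call $i$ \emph{active} at $(k,x)$ if
$(k\dd,x)\in J_i^1\times O_i^1$. Every $x\in B_R$ has an active index. For such an
index $I_k\subset J_i^2$, so that
\begin{equation}\label{Dv}
\|A_i\,Dv_k\,A_i^{-1}\|\le N\dd\Leb+\mu_{i,k}\quad\text{on }O_i^4 .
\end{equation}
Off a Borel null set, every $x\in B_R$ is a Lebesgue point of $v_k$ and of $\si$
and satisfies, for all active $i$,
\begin{equation}\label{ae}
\begin{gathered}
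\|A_i\nabla v_kA_i^{-1}\|\le N\dd+u_{i,k},\qquad
u_{i,k}\le\M^{A_i}\mu_{i,k},\\
\beta\le\M\beta,\qquad \tr\nabla v_k\ge\dd\Sigma-\Lambda_k .
\end{gathered}
\end{equation}
Let $c_0=1/(32C_0)$, and let $G_{k,z}$ be the set of those points $x\in B_R$,
outside this null set, for which
\[
\bar v_k(x)\le\frac h{4K},\qquad
\max_i\M^{A_i}\mu_{i,k}(x)\le c_0,\qquad K|z|\,\M\beta(x)\le c_0 .
\]
Put also $e_k(x,z)=\sum_iu_{i,k}(x)+K^2\beta(x)^2(|z|^2+\dd)$. By \eqref{max},
\eqref{steps} with $q=1$, \eqref{beta} and the $L^2$ bound for $\M$,
\begin{equation}\label{small}
\sum_{k<n}\E\Big(|B_R\setminus G_{k,\Delta_k}|
+\int_{\R^d}e_k(x,\Delta_k)\,\rd x\Big)\le C_d\vv+o(1)
\quad\text{as }\dd\to0 .
\end{equation}

Let $|z|\le\dd^{2/5}$. On $G_{k,z}$ we have $|F_{k,z}(x)-x|\le h/(2K)$, so two
points with the same image are at distance at most $h/K$. Let $x,y\in G_{k,z}$
with $|x-y|\le h/K$, and let $i$ be active at $(k,x)$. Apply Lemma \ref{point} to
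$v_k$ with $A=A_i$, using \eqref{Dv}, and to $\si(\cdot)z$ with $A=I$. This gives
\begin{align*}
&|A_i(v_k(x)-v_k(y))|+|A_i(\si(x)-\si(y))z|\\
&\qquad\le C_0\big(N\dd+KN\dd^{2/5}+4c_0\big)|A_i(x-y)|
\le\tfrac14|A_i(x-y)| .
\end{align*}
Hence $F_{k,z}$ is injective and Lipschitz on $G_{k,z}$. Its approximate
differential is $I+\nabla v_k+S(\cdot,z)$ a.e.\ on this set
\cite[Theorem 3.83]{AFP}. Define
\[
\pi_k(x,z)=\one_{\{|z|\le\dd^{2/5}\}}\one_{G_{k,z}}(x)\,
\big|\det\big(I+\nabla v_k(x)+S(x,z)\big)\big| .
\]
The area formula yields, for every $z$ and every Borel $f\ge0$,
\begin{equation}\label{area}
\int_{\R^d}\pi_k(x,z)f(F_{k,z}(x))\,\rd x\le\int_{\R^d}f\,\rd x .
\end{equation}

\emph{Step 3. A lower bound for the Jacobian.} Let $|z|\le\dd^{2/5}$ and
$x\in G_{k,z}$, and let $i$ be active at $(k,x)$. Write $S=S(x,z)$,
$V=A_i\nabla v_k(x)A_i^{-1}$ and $S'=A_iSA_i^{-1}$. By \eqref{ae},
\[
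\|V\|\le N\dd+u_{i,k}(x),\qquad\|S'\|\le KN\dd^{2/5}+K\beta(x)|z|,
\]
and $u_{i,k}(x)$ and $K\beta(x)|z|$ are at most $c_0$. In particular
$\|V\|+\|S'\|\le\frac12$. For a matrix $B$ with $\|B\|\le\frac12$, expanding the
logarithm of each eigenvalue gives
$\log\det(I+B)\ge\tr B-\frac12\tr B^2-d\|B\|^3$. We take $B=V+S'$ and use the
invariance of traces under conjugation, together with
$\|V\|\|S'\|\le\|V\|^{3/2}+\|S'\|^3$. We obtain
\begin{align*}
\log\pi_k(x,z)
&\ge\tr\nabla v_k(x)+\tr S-\tfrac12\tr S^2-C_d\big(\|V\|^{3/2}+\|S'\|^3\big)\\
&\ge\tr S+\big\{\dd\Sigma(x)-\tfrac12\tr S^2\big\}-\Lambda_k-\dd-C_de_k(x,z).
\end{align*}
In the last line we used $C_d\{(N\dd)^{3/2}+(KN)^3\dd^{6/5}\}\le\dd$. Let
$Q(x,z)$ be the expression in braces in that line if $\|\nabla\si(x)\|\le N$, and
zero otherwise. If $\|\nabla\si(x)\|>N$, that expression is at least
$-\frac d2\beta(x)^2(\dd+|z|^2)$. So there is $C_1=C_1(d)$ such that
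\begin{equation}\label{jac}
\log\pi_k(x,z)\ge\tr S(x,z)+Q(x,z)-\Lambda_k-\dd-C_1e_k(x,z).
\end{equation}
For every $x$ we have $\E Q(x,\Delta_k)=0$ and
$\E Q(x,\Delta_k)^2\le C_{d,m}N^4\dd^2$. By Doob's inequality and the Gaussian
tail bound, with probability tending to one,
\begin{equation}\label{Q}
\max_{k\le n}\Big|\sum_{j<k}Q(Y_j,\Delta_j)\Big|\le1
\qquad\text{and}\qquad\max_{j<n}|\Delta_j|\le\dd^{2/5}.
\end{equation}

\emph{Step 4. Iteration.} Put $\Pi_0=\one_{\{\rho_0(X_0)\le D_0\}}$ and
$\Pi_{k+1}=\Pi_k\,\pi_k(Y_k,\Delta_k)$. Since $\Delta_k$ is independent of
$\mathscr F_{k\dd}$, induction and \eqref{area} give
$\E(\Pi_kf(Y_k))\le D_0\int f$. Therefore the events
$\Gamma_k=\{\min_{j\le k}\Pi_j\ge D_0/D\}\in\mathscr F_{k\dd}$ satisfy
\begin{equation}\label{Gamma}
\E\big(\one_{\Gamma_k}f(Y_k)\big)\le D\int_{\R^d}f\,\rd x,\qquad f\ge0 .
\end{equation}
It remains to show that $\Gamma_n$ has large probability. Set
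\begin{align*}
\zeta_1&=\sum_{k<n}\one_{\Gamma_k}
\Big\{\one_{B_R\setminus G_{k,\Delta_k}}(Y_k)+C_1e_k(Y_k,\Delta_k)\Big\},\\
\zeta_2&=\sum_{k<n}\one_{\Gamma_k}\int_{I_k}g_1(t,Y_k)\,\rd t .
\end{align*}
By \eqref{Gamma} and \eqref{small}, $\E\zeta_1\le D(C_d\vv+o(1))$ and
$\E\zeta_2\le D\|g_1\|_{L^1}$. As $D$ does not depend on $\vv$, we can fix $\vv$
so that $\E\zeta_1\le\eta/4$ for small $\dd$. Let $\Omega^{(\dd)}$ be the event on
which \eqref{H} and \eqref{Q} hold and
\[
\rho_0(X_0)\le D_0,\qquad\zeta_1<1,\qquad\zeta_2\le4D\|g_1\|_{L^1}/\eta .
\]
Then $\PP(\Omega^{(\dd)})\ge1-\eta$ for small $\dd$.

We claim that $\Omega^{(\dd)}\subset\Gamma_k$ for all $k\le n$. This is clear for
$k=0$. Suppose it holds for some $k<n$, and work on $\Omega^{(\dd)}$. The point
$y_j=Y_j+\si(Y_j)\Delta_j$ satisfies $w(y_j)\ge\frac12w(Y_j)$ by \eqref{Q}. Using
$\log(1+a)\le a$ twice, we get
\begin{align*}
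\log w(Y_{j+1})&\le\log w(y_j)+\frac{|v_j(Y_j)|}{w(y_j)}\\
&\le\log w(Y_j)+\frac{Y_j\cdot\si(Y_j)\Delta_j}{w(Y_j)^2}+L^2|\Delta_j|^2
+2\int_{I_j}\{g_1(t,Y_j)+g_2(t)\}\rd t .
\end{align*}
Summation gives $\log w(Y_j)\le H+2\zeta_2+2\|g_2\|_{L^1}\le\log R$ for all
$j\le k+1$. Since $\zeta_1<1$, it follows that $Y_j\in G_{j,\Delta_j}$ for all
$j\le k$. Now \eqref{jac}, \eqref{H} and \eqref{Q} give
\[
\log\Pi_{k+1}\ge-H-1-\|\Lambda\|_{L^1}-T-\zeta_1\ge\log(D_0/D).
\]
This proves the claim, and also the bound $\max_{k\le n}|Y_k|\le R$. Finally,
\eqref{krylov} follows from \eqref{Gamma}.
\end{proof}

As a consequence, $\max_k|Y_k|$ is bounded in probability as $\dd\to0$. By
\eqref{steps} and \eqref{krylov}, if $b\in L^q_{\loc}$ with $1\le q<\infty$, then
\begin{equation}\label{vk}
\dd^{1/q-1}\max_{k<n}\bar v_k(Y_k)\longrightarrow0\quad\text{in probability}.
\end{equation}
We shall combine this with the obvious bound
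\begin{equation}\label{incr}
|X^{(\dd)}_t-X^{(\dd)}_{t_\dd}|\le\bar v_k(Y_k)+\|\si(Y_k)\|\,|W_t-W_{k\dd}|,
\qquad t\in I_k .
\end{equation}

We turn to stability. For a continuous local martingale $M$ with $M_0=0$, any
event $\Omega'$ and $a>0$, stopping when $\langle M\rangle$ reaches $a$ shows that
\begin{equation}\label{mart}
\PP\Big(\Omega'\cap\Big\{\sup_{t\le T}|M_t|\ge a\Big\}\Big)
\le\frac{1+\E(\one_{\Omega'}\langle M\rangle_T)}a .
\end{equation}
Also, with $\ell_R:=\M(\|\nabla\si\|\one_{B_{3R}})\in L^2(\R^d)$, Lemma
\ref{point} gives
\begin{equation}\label{sig}
\|\si(x)-\si(y)\|\le C_0|x-y|\{\ell_R(x)+\ell_R(y)\}
\end{equation}
for all Lebesgue points $x,y\in B_R$ of $\si$.

\begin{lem}\label{stab}
Assume {\bf(A1)}--{\bf(A3)}, and fix $R,D\ge1$ and $\gamma\in(0,1)$. There is a
function $\theta$ with $\lim_{r\downarrow0}\theta(r)=0$ and the following
property. For $j=1,2$, let $\bar\xi^j$ be progressively measurable and such that
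\[
\xi^j_t=X_0+\int_0^tb(s,\bar\xi^j_s)\,\rd s+\int_0^t\si(\bar\xi^j_s)\,\rd W_s
\]
is well defined. Let $\Omega'$ be an event on which $|\bar\xi^j_t|\le R$ and
$|\xi^j_t-\bar\xi^j_t|\le r$ for all $t,j$, and suppose that
$\E(\one_{\Omega'}f(\bar\xi^j_t))\le D\int f$ for all $t,j$ and Borel $f\ge0$.
Then
\[
\PP\Big(\Omega'\cap\Big\{\sup_{t\le T}|\xi^1_t-\xi^2_t|\ge r^{1-\gamma}\Big\}\Big)
\le\theta(r).
\]
\end{lem}

\begin{proof}
Let $\vv>0$, apply Lemma \ref{cells} with $R+1$ and $\vv$, and let $r<h$. Below,
$C_\vv$ may depend on $\vv,R,D,T$ and the coefficients, but not on $r$, the
processes or $\Omega'$. Choose smooth $\chi_i\ge0$ with compact support in
$J_i^1\times O_i^1$ such that $\sum_i\chi_i=1$ near $[0,T]\times B_{R+1}$. Put
\begin{gather*}
\phi(z)=\tfrac12\log(1+|z|^2/r^2),\qquad\phi_i(z)=\phi(A_iz),\\
\Phi(t,x,z)=\sum_i\chi_i(t,x)\phi_i(z).
\end{gather*}
We have $0\le\phi-\phi_i\le\log K$. Near $[0,T]\times B_{R+1}$ we may write
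$\Phi=\phi+\sum_i\chi_i(\phi_i-\phi)$. Hence on that set $\Phi\ge\phi-\log K$ and
\begin{equation}\label{Phi}
\begin{split}
&|\partial_t\Phi|+|\nabla_x\Phi|+\|\nabla_x^2\Phi\|
+(r+|z|)\big(|\nabla_z\Phi|+\|\nabla_x\nabla_z\Phi\|\big)\\
&\qquad+(r+|z|)^2\|\nabla_z^2\Phi\|\le C_\vv .
\end{split}
\end{equation}
Let $Z=\xi^1-\xi^2$ and $\bar Z=\bar\xi^1-\bar\xi^2$. By It\^o's formula,
\[
\Phi(t,\xi^1_t,Z_t)=\int_0^t(a_s+a'_s)\,\rd s+M_t,
\]
where $M$ is a continuous local martingale,
\[
a_t=\sum_i\chi_i(t,\xi^1_t)\,\nabla\phi_i(Z_t)\cdot
\{b(t,\bar\xi^1_t)-b(t,\bar\xi^2_t)\},
\]
and $a'$ collects the remaining terms. We work on $\Omega'$. By the density
bound, almost surely and for a.e.\ $t$, both $\bar\xi^j_t$ are Lebesgue points of
$b_t$ and of $\si$. Put $g=(1+|b|+\ell_R^2)\one_{B_R}\in L^1([0,T]\times\R^d)$.
Since $|\bar Z_t|\le|Z_t|+2r$, \eqref{sig} and \eqref{Phi} give
\begin{equation}\label{rest}
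|a'_t|+\frac{\rd\langle M\rangle_t}{\rd t}
\le C_\vv\{g(t,\bar\xi^1_t)+g(t,\bar\xi^2_t)\}.
\end{equation}

Next, $|\nabla\phi_i(z)\cdot y|\le2|A_iy|/(r+|A_iz|)$ and
$r+|A_i\bar Z_t|\le3(r+|A_iZ_t|)$. Therefore
\[
|a_t|\le6\sum_i\chi_i(t,\xi^1_t)
\frac{|A_i(b(t,\bar\xi^1_t)-b(t,\bar\xi^2_t))|}{r+|A_i\bar Z_t|}.
\]
If $|\bar Z_t|>h/K$, the denominators exceed $h/K^2$. If $|\bar Z_t|\le h/K$, we
apply Lemmas \ref{point} and \ref{cells}(c), noting that
$(t,\bar\xi^1_t)\in J_i^1\times O_i^2$ whenever $\chi_i(t,\xi_t^1)\ne0$. In both
cases,
\begin{gather*}
|a_t|\le\sum_{j=1,2}\big\{C_\vv g(t,\bar\xi^j_t)+U(t,\bar\xi^j_t)\big\},\\
U(t,x):=6C_0\sum_i\int_0^1\Av_s^{A_i}\mu_{i,t}(x)\,\frac{\rd s}{r+s}.
\end{gather*}
By \eqref{max} and Lemma \ref{cells}(b),
$\int_0^T\int_{\R^d}U\le6C_0\vv\log(1+1/r)$. With \eqref{rest} and the density
bound, this gives
\begin{gather*}
\E\Big(\one_{\Omega'}\int_0^T(|a_t|+|a'_t|)\,\rd t\Big)
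\le C_\vv+12C_0D\vv\log(1+1/r),\\
\E\big(\one_{\Omega'}\langle M\rangle_T\big)\le C_\vv .
\end{gather*}
If $|Z_t|\ge r^{1-\gamma}$, then $\Phi(t,\xi^1_t,Z_t)\ge\gamma\log(1/r)-\log K$.
By Markov's inequality and \eqref{mart}, for small $r$ the probability in the
statement is at most
\[
\frac{C_\vv+24C_0D\vv\log(1+1/r)}{\gamma\log(1/r)-\log K}.
\]
This bound does not depend on the processes or on $\Omega'$, and it tends to
$24C_0D\vv/\gamma$ as $r\downarrow0$. Since $\vv$ is arbitrary, the lemma follows.
\end{proof}

We can now prove the first main result.

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Fix $\eta>0$, take $D,R$ and $\Omega^{(\dd)}$ from Lemma \ref{kry}, and let $r>0$.
By \eqref{vk} with $q=1$ and \eqref{incr},
$\sup_t|X^{(\dd)}_t-X^{(\dd)}_{t_\dd}|\to0$ in probability. Apply Lemma
\ref{stab} with $\gamma=\frac12$ to two schemes, with $\bar\xi^1_t=
X^{(\dd)}_{t_\dd}$ and $\bar\xi^2_t=X^{(\dd')}_{t_{\dd'}}$. We get
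\[
\limsup_{\dd,\dd'\to0}
\PP\Big(\sup_{t\le T}|X^{(\dd)}_t-X^{(\dd')}_t|\ge\sqrt r\Big)\le2\eta+\theta(r).
\]
Letting $r\to0$ and then $\eta\to0$ shows that $(X^{(\dd)})$ is Cauchy in
probability in $C([0,T];\R^d)$. Its limit $X$ is continuous and adapted to the
completed filtration of $(X_0,W)$.

Along a subsequence, $\one_{\Omega^{(\dd)}}$ converges weakly in $L^2(\PP)$ to some
$\psi$ with $0\le\psi\le1$ and $\E\psi\ge1-\eta$. Passing to the limit in
\eqref{krylov} gives $\E(\psi f(X_t))\le D\int f$ for nonnegative
$f\in C_c(\R^d)$, and hence for all Borel $f\ge0$. The event $\{\psi\ge\frac12\}$
has probability at least $1-2\eta$, and \eqref{reg} holds on it with the constant
$2D$. So $X$ has the required density bounds.

These bounds and the continuity of $X$ imply $\int_0^T|b(t,X_t)|\rd t<\infty$ a.s.
Approximate $b$ in $L^1([0,T]\times B_R)$ and $\si$ in $L^2(B_R)$ by continuous
functions, with $R$ large, and control the errors by \eqref{reg} and
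\eqref{krylov}. This shows that
\[
\int_0^T\Big\{|b(t,X^{(\dd)}_{t_\dd})-b(t,X_t)|
+\|\si(X^{(\dd)}_{t_\dd})-\si(X_t)\|^2\Big\}\rd t\longrightarrow0
\quad\text{in probability}.
\]
We may thus pass to the limit in \eqref{em}, and $X$ is a regular solution.

Finally, let $X^1,X^2$ be regular solutions. Apply Lemma \ref{stab} with
$\bar\xi^j=\xi^j=X^j$, on the intersection of their events $\Omega_\eta$ with
$\{\max_j\sup_t|X^j_t|\le R\}$. Letting $r\to0$, then $R\to\infty$ and
$\eta\to0$, we obtain $X^1=X^2$ a.s.
\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}}\label{s3}

Fix $\eta>0$ and write $\bar X_t=X^{(\dd)}_{t_\dd}$. By Lemma \ref{kry} and the
regularity of $X$, there are $D,R\ge1$ and, for small $\dd$, events
$\Omega'=\Omega'(\dd)$ of probability at least $1-3\eta$ with the following
properties. On $\Omega'$ both $X$ and $\bar X$ stay in $B_R$, and
\begin{equation}\label{both}
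\E\big(\one_{\Omega'}f(X_t)\big)\vee\E\big(\one_{\Omega'}f(\bar X_t)\big)
\le D\int_{\R^d}f\,\rd x,\qquad f\ge0,\ t\le T .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
It suffices to treat $q<\infty$ and $\kappa>0$. Choose $\kappa'>\kappa$ in the
range allowed by the theorem, and $\gamma\in(0,1)$ with
$\kappa'(1-\gamma)>\kappa$. By \eqref{vk}, \eqref{incr} and the H\"older
continuity of $W$, the event $\{\sup_t|X^{(\dd)}_t-\bar X_t|\le\dd^{\kappa'}\}$
has probability tending to one. When $\si=0$, the Brownian term in \eqref{incr}
is absent and the restriction $\kappa'<\frac12$ is not needed. Lemma \ref{stab},
applied on the intersection of this event with $\Omega'$ and with
$r=\dd^{\kappa'}$, gives
\[
\limsup_{\dd\to0}
\PP\Big(\sup_{t\le T}|X_t-X_t^{(\dd)}|\ge\dd^{\kappa'(1-\gamma)}\Big)\le3\eta .
\]
Since $\eta$ is arbitrary, \eqref{rate} follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th3}}]
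Put $r=\dd^\kappa$, $p'=p/(p-1)$, $Z=X-X^{(\dd)}$ and
$\vartheta_t=1+|X^{(\dd)}_t-\bar X_t|/r$. Then
$|X_t-\bar X_t|\le\vartheta_t(r+|Z_t|)$. Let $\alpha=2$ in case (i) and
$\alpha=1$ in case (ii). Below, $C$ does not depend on $\dd$. We first check that
\begin{equation}\label{vartheta}
\E\Big(\one_{\Omega'}\int_0^T\vartheta_t^{\alpha p'}\rd t\Big)\le C .
\end{equation}
In case (i), \eqref{vk} with $q=2$ allows us to shrink $\Omega'$ so that
$\max_k\bar v_k(Y_k)\le\sqrt\dd$ on it, while $\PP(\Omega')\ge1-4\eta$ for small
$\dd$. Then $\vartheta_t\le2+Lw(R)|W_t-W_{t_\dd}|/\sqrt\dd$ on $\Omega'$, which
gives \eqref{vartheta}. In case (ii), $\vartheta_t\le1+\bar v_k(Y_k)/\dd$ for
$t\in I_k$. So \eqref{vartheta} follows from \eqref{both} and
\[
\sum_k\dd\int_{B_R}(\bar v_k/\dd)^{p'}\rd x
\le\int_0^T\int_{B_R}|b|^{p'}\rd x\,\rd t .
\]

The function $U(t,x)=\M(\|\nabla b_t\|\one_{B_{3R}})(x)+\ell_R(x)^2$ belongs to
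$L^p([0,T]\times\R^d)$. Apply It\^o's formula to
$\phi(Z_t)=\frac12\log(1+|Z_t|^2/r^2)$, and use \eqref{sig} and Lemma \ref{point}
with $A=I$. On $\Omega'$ we obtain
\begin{gather*}
\phi(Z_t)\le C\,\Xi+M_t,\qquad\langle M\rangle_T\le C\,\Xi,\\
\Xi:=\int_0^T\{U(t,X_t)+U(t,\bar X_t)\}\,\vartheta_t^\alpha\,\rd t ,
\end{gather*}
where $M$ is a continuous local martingale. By H\"older's inequality,
\eqref{both} and \eqref{vartheta}, $\E(\one_{\Omega'}\Xi)\le C$. Markov's
inequality and \eqref{mart} now give, for $\lambda>1$ and small $\dd$,
\[
\PP\Big(\sup_{t\le T}|Z_t|>\lambda r\Big)\le4\eta+\frac C{\log\lambda}.
\]
Let $\lambda\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Illustrative Examples}\label{s4}

We first give two applications, and then examples which explain the form of the
results.

\begin{exa}\label{ex1}
(a) Let $F\in BV_{\loc}(\R^d;\R^d)$ have linear growth, and consider
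\[
\rd x_t=y_t\,\rd t,\qquad\rd y_t=F(x_t)\,\rd t+\lambda\,\rd W_t,\qquad
\lambda\ge0 .
\]
The drift is divergence free on $\R^{2d}$, and the noise never acts across its
discontinuities. By Theorem \ref{th2}, the EM scheme converges with every order
below $1/2$, and with every order below $1$ if $\lambda=0$.

(b) Let $b$ be a Leray solution of the Navier--Stokes equations on $\R^3$, so
that $\Div b=0$ and $b,\nabla b\in L^2([0,T]\times\R^3)$. Since
$|b|\le1+|b|^2$, {\bf(A1)} holds. Theorem \ref{th3} with $p=2$ shows that the
untamed scheme has order $1/2$ for any Lipschitz $\si$, and order $1$ for the
fluid trajectories ($\si=0$).
\end{exa}

\begin{exa}\label{ex2}
The exceptional event in Lemma \ref{kry} cannot be removed. Let $d=2$, $T=1$,
$\si=0$ and $\rho_0>0$. Take a smooth divergence free field $B$, supported in
$B_1$ and equal to $(-x_1,x_2)$ near $0$. With $r_j=2^{-j^2}$ and a bounded
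family of disjoint balls $a_j+B_{r_j}$, put
\[
b(x)=\sum_{j\ge1}2^jr_jB\big((x-a_j)/r_j\big).
\]
Then $b$ is continuous, divergence free and in $W^{1,p}$ for all $p<\infty$. For
$\dd=2^{-j}$, the first step maps a neighbourhood of $a_j$ into a line. So the
law of $X^{(\dd)}_\dd$ is not absolutely continuous.
\end{exa}

In the last two examples $\si=0$, the initial point $X_0=x$ is uniform on the
unit cube, and $\mathsf r_j(u)=(-1)^{\lfloor2^ju\rfloor}$ is the $j$th Rademacher
function.

\begin{exa}\label{ex3}
Condition {\bf(A3)} cannot be dropped. We use the familiar ambiguity of sliding
motion along two intersecting switching surfaces. Let $d=3$, $T=2$ and
\[
b(x)=(-\sgn x_1,\,-\sgn x_2,\,\sgn x_1\sgn x_2),
\]
which satisfies {\bf(A1)} and {\bf(A2)}. Let $\dd=2^{-j}$. For a.e.\ $x$, for
$i=1,2$ and $k\dd\ge1$, the $i$th coordinate of $Y_k$ has the sign
$(-1)^k\mathsf r_j(x_i)$. Hence the third coordinate of
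$X^{(\dd)}_2-X^{(\dd)}_1$ equals $\mathsf r_j(x_1)\mathsf r_j(x_2)$. These are
independent symmetric signs as $j$ varies, so the scheme does not converge in
probability.
\end{exa}

\begin{exa}\label{ex4}
Without ellipticity, fractional regularity of the drift does not suffice. In the
spirit of \cite{De,HR}, we use motions on shrinking scales which accumulate at
time $0$. Let $d=2$, $T=1$, let $e_1,e_2$ be the standard basis, and let
$c(j)\in\{1,2\}$ have the parity of $j$. For $j\ge1$ and $t\in[2^{-j},2^{1-j})$,
which we call stage $j$, put
\[
b(t,x)=2^{j-j^2}\,\one_{\{\mathsf r_{(j+1)^2}(x_{c(j+1)})=-1\}}\,e_{c(j)} .
\]
This field is bounded and divergence free. Its local $W^{s,1}$ norm in stage $j$
is $O(2^{j-j^2+s(j+1)^2})$, so $b\in L^\infty([0,1];W^{s,1}_{\loc})$ for all
$s<1$.

Stage $j$ shifts the coordinate $c(j)$ by $0$ or $2^{-j^2}$. The stages
$j+2,j+4,\dots$ shift it by at most $2^{1-(j+2)^2}$ in total. The event
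\[
\mathcal E=\big\{\operatorname{dist}(x_{c(j)},2^{-j^2}\mathbb Z)>2^{1-(j+2)^2}
\text{ for all }j\ge1\big\}
\]
has probability at least $1-\sum_{j\ge1}2^{-4j-2}=59/60$. On $\mathcal E$ these
smaller shifts do not change $\epsilon_j:=\mathsf r_{j^2}(x_{c(j)})$, whereas a
shift by $2^{-j^2}$ reverses the sign.

Let $\dd=2^{-l}$. The first step of the scheme performs all stages $j>l$ at
once, with the field evaluated at $x$. The stages $j\le l$ are shears, and the
scheme integrates them exactly. For $j\le l+1$, let $s_j$ be the value of
$\mathsf r_{j^2}$ at the coordinate $c(j)$ of $X^{(\dd)}_{2^{1-j}}$. On
$\mathcal E$ we have $s_{l+1}=\epsilon_{l+1}\epsilon_{l+2}$ and
$s_j=\epsilon_js_{j+1}$ for $j\le l$. Thus $s_2=\epsilon_2\cdots\epsilon_{l+2}$.
The first coordinate of $X^{(\dd)}_1$ differs from
$x_1+\frac12\one_{\{s_2=-1\}}$ by at most $2^{-8}$. Halving the step multiplies
$s_2$ by $\epsilon_{l+3}$, and so
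\[
\PP\Big(|X_1^{(2^{-l})}-X_1^{(2^{-l-1})}|\ge\tfrac14\Big)
\ge\tfrac12-\tfrac1{60}\qquad\text{for all }l\ge1 .
\]
\end{exa}

\section{Appendix}

\begin{proof}[{\bf Proof of Lemma \ref{point}}]
Replacing $f$ by $Af(A^{-1}\cdot)$ reduces the statement to $A=I$; the factor
$|\det A|$ cancels in the averages. Put $\nu=\|Df\|$ and $s_j=\frac34\,2^{-j}\ell$
for $j\ge0$. Apply the Poincar\'e inequality for $BV$ functions on the balls
$x+B_{s_j}$ and sum over $j$. Since $x$ is a Lebesgue point,
\[
\frac1{|B_{s_0}|}\int_{x+B_{s_0}}|f-f(x)|\,\rd z
\le C_d\sum_{j\ge0}s_j\,\Av^I_{s_j}\nu(x)\le C_d\int_0^\ell\Av^I_s\nu(x)\,\rd s .
\]
The last inequality holds because the intervals $[s_j,\frac43s_j]$ are disjoint
subsets of $[0,\ell]$, and $\Av^I_s\nu\ge(\frac34)^d\Av^I_{s_j}\nu$ on the $j$th
one. The same estimate holds at $y$. The balls $x+B_{s_0}$ and $y+B_{s_0}$ both
contain a common ball of radius $\ell/4$. Averaging
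$|f(x)-f(y)|\le|f(z)-f(x)|+|f(z)-f(y)|$ over that ball and using
$\nu\le N\Leb+\mu$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{cells}}]
Write $Db_t=\nabla b_t\,\Leb+D^sb_t$. Let $\nu$ be the finite measure
$\rd t\otimes\|D^sb_t\|$ on $[0,T]\times B_{R+5\sqrt d}$, let $\bar\nu$ be its
total mass, and let $\Theta$ be the density of $\rd t\otimes D^sb_t$ with respect
to $\nu$. Alberti's rank one theorem \cite{Al} states that, for a $BV$ map $f$,
the density of $D^sf$ with respect to $\|D^sf\|$ has rank one $\|D^sf\|$-a.e. By
{\bf(A3)}, $\Div b_t$ has no singular part, so $\tr\Theta=0$. Hence $\Theta$ takes
values, $\nu$-a.e., in the compact set
\[
\mathcal N=\{\mathbf a\mathbf n^*:\ |\mathbf a|=|\mathbf n|=1,\
\mathbf a\cdot\mathbf n=0\}.
\]

Given $h\in(0,1)$, let the $c_i$ be those points of $h\mathbb Z^{1+d}$ for which
$J_i^1\times O_i^1$ meets $[0,T]\times B_R$. Then (a) holds,
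$O_i^4\subset B_{R+5\sqrt d}$, and no point lies in more than $8^{1+d}$ of the
cubes $J_i^4\times O_i^4$.

If $\bar\nu=0$, which is always the case for $d=1$, take $K=1$, $h=\frac12$ and
$A_i=I$. Otherwise, let $K\ge1$ and let $\widetilde\Theta$ be a continuous,
compactly supported matrix function on $\R^{1+d}$. Let
$\Theta_i=\mathbf a_i\mathbf n_i^*$ be a point of $\mathcal N$ nearest to
$\widetilde\Theta(c_i)$, and put
\[
A_i=I-(1-K^{-1})\,\mathbf a_i\mathbf a_i^* .
\]
Then $\|A_i\|\le1$, $\|A_i^{-1}\|=K$ and $A_i\Theta_iA_i^{-1}=\Theta_i/K$.
Moreover $\|\Theta-\Theta_i\|\le2\|\Theta-\widetilde\Theta(c_i)\|$ $\nu$-a.e.
Let $\omega(h)$ be the largest oscillation of $\widetilde\Theta$ on a cube of side
$8h$. We obtain
\[
\sum_i\int_{J_i^4\times O_i^4}\|A_i\Theta A_i^{-1}\|\,\rd\nu
\le8^{1+d}\Big\{\frac{\bar\nu}K+2K\|\Theta-\widetilde\Theta\|_{L^1(\nu)}
+2K\bar\nu\,\omega(h)\Big\}.
\]
Choose first $K$, then $\widetilde\Theta$, and then $h$, so that the right hand
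side is at most $\vv/2$.

In either case, set
\[
\mu_{i,t}=\one_{J_i^4}(t)\,\one_{O_i^4}
\Big\{\|A_i\,D^sb_t\,A_i^{-1}\|+\big(K\|\nabla b_t\|-N\big)^+\Leb\Big\}.
\]
Then (c) holds for every $N$. Since $\nabla b\in L^1_{\loc}$, the second terms
have total mass at most $\vv/2$ when $N$ is large, which gives (b).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al} Alberti, G., Rank one property for derivatives of functions with
bounded variation, {\it Proc. Roy. Soc. Edinburgh Sect. A}, {\bf123} (1993),
239--274.

\bibitem{Am} Ambrosio, L., Transport equation and Cauchy problem for $BV$ vector
fields, {\it Invent. Math.}, {\bf158} (2004), 227--260.

\bibitem{AFP} Ambrosio, L., Fusco, N., Pallara, D., {\it Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BHZ} Bao, J., Huang, X., Zhang, S.-Q., Convergence rate of EM algorithm
for SDEs under integrability condition, arXiv preprint, 2020.

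\bibitem{Bo} Bouchut, F., Renormalized solutions to the Vlasov equation with
coefficients of bounded variation, {\it Arch. Ration. Mech. Anal.}, {\bf157}
(2001), 75--90.

\bibitem{BCD} Bru\'e, E., Colombo, M., De Lellis, C., Positive solutions of
transport equations and classical nonuniqueness of characteristic curves,
{\it Arch. Ration. Mech. Anal.}, {\bf240} (2021), 1055--1090.

\bibitem{CC} Caravenna, L., Crippa, G., A directional Lipschitz extension lemma,
with applications to uniqueness and Lagrangianity for the continuity equation,
{\it Comm. Partial Differential Equations}, {\bf46} (2021), 1488--1520.

\bibitem{CCCDS} Ciampa, G., Cortopassi, T., Crippa, G., D'Ambrosio, R.,
Spirito, S., A priori error estimates for the $\theta$-method for the flow of
nonsmooth velocity fields, arXiv preprint, 2025.

\bibitem{Co} Cortopassi, T., An explicit Euler method for Sobolev vector fields
with applications to the continuity equation on non Cartesian grids, arXiv
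preprint, 2024.

\bibitem{CD} Crippa, G., De Lellis, C., Estimates and regularity results for the
DiPerna--Lions flow, {\it J. Reine Angew. Math.}, {\bf616} (2008), 15--46.

\bibitem{DGL} Dareiotis, K., Gerencs\'er, M., L\^e, K., Quantifying a convergence
theorem of Gy\"ongy and Krylov, {\it Ann. Appl. Probab.}, {\bf33} (2023),
2291--2323.

\bibitem{De} Depauw, N., Non unicit\'e des solutions born\'ees pour un champ de
vecteurs $BV$ en dehors d'un hyperplan, {\it C. R. Math. Acad. Sci. Paris},
{\bf337} (2003), 249--252.

\bibitem{DL} DiPerna, R.~J., Lions, P.-L., Ordinary differential equations,
transport theory and Sobolev spaces, {\it Invent. Math.}, {\bf98} (1989),
511--547.

\bibitem{FLT} Fang, S., Luo, D., Thalmaier, A., Stochastic differential equations
with coefficients in Sobolev spaces, {\it J. Funct. Anal.}, {\bf259} (2010),
1129--1168.

\bibitem{Fi} Figalli, A., Existence and uniqueness of martingale solutions for
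SDEs with rough or degenerate coefficients, {\it J. Funct. Anal.}, {\bf254}
(2008), 109--153.

\bibitem{GK} Gy\"ongy, I., Krylov, N., Existence of strong solutions for It\^o's
stochastic equations via approximations, {\it Probab. Theory Related Fields},
{\bf105} (1996), 143--158.

\bibitem{HR} Hess-Childs, E., Rowan, K., Sharp pathwise nonuniqueness for
additive SDEs, arXiv:2604.23883.

\bibitem{Ja} Jabin, P.-E., Differential equations with singular fields,
{\it J. Math. Pures Appl.}, {\bf94} (2010), 597--621.

\bibitem{JP} Jacod, J., Protter, P., Asymptotic error distributions for the Euler
method for stochastic differential equations, {\it Ann. Probab.}, {\bf26} (1998),
267--307.

\bibitem{Ku} Kumar, A., Nonuniqueness of trajectories on a set of full measure
for Sobolev vector fields, {\it Arch. Ration. Mech. Anal.}, {\bf248} (2024).

\bibitem{LL} L\^e, K., Ling, C., Taming singular stochastic differential
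equations: a numerical method, arXiv:2110.01343.

\bibitem{LBL} Le Bris, C., Lions, P.-L., Existence and uniqueness of solutions to
Fokker--Planck type equations with irregular coefficients, {\it Comm. Partial
Differential Equations}, {\bf33} (2008), 1272--1317.

\bibitem{LS} Leobacher, G., Sz\"olgyenyi, M., Convergence of the Euler--Maruyama
method for multidimensional SDEs with discontinuous drift and degenerate
diffusion coefficient, {\it Numer. Math.}, {\bf138} (2018), 219--239.

\bibitem{LiLuo} Li, H., Luo, D., Quasi-invariant flow generated by Stratonovich
SDE with $BV$ drift coefficient, {\it Stoch. Anal. Appl.}, {\bf30} (2012),
258--284.

\bibitem{MRY} M\"uller-Gronbach, T., Rauh\"ogger, C., Yaroslavtseva, L., On the
performance of the Euler--Maruyama scheme for multidimensional SDEs with
discontinuous drift coefficient, arXiv:2504.01630.

\bibitem{Ng} Nguyen, Q.-H., Quantitative estimates for regular Lagrangian flows
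with $BV$ vector fields, {\it Comm. Pure Appl. Math.}, {\bf74} (2021),
1129--1192.

\bibitem{SS} Schlichting, A., Seis, C., Convergence rates for upwind schemes with
rough coefficients, {\it SIAM J. Numer. Anal.}, {\bf55} (2017), 812--840.

\bibitem{Zh} Zhang, X., Stochastic flows of SDEs with irregular coefficients and
stochastic transport equations, {\it Bull. Sci. Math.}, {\bf134} (2010),
340--378.

\end{thebibliography}
\end{document}
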